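# Stability of overlapping grid methods with thin overlap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study finite difference methods on overlapping (overset, Chimera) grids for second order elliptic problems in two and three dimensions. The overlap is a fixed number of cells, so it shrinks with the mesh size $h$. We prove that once this number exceeds a threshold independent of $h$, coercive component schemes of order $p$, coupled by interpolation of order $q$, are stable in a discrete $W^{2,s}$ norm and converge in the maximum norm with order $\min(p,q-1)$. This is the rate that Chesshire and Henshaw predicted from a one-dimensional model. The result covers strongly elliptic systems on grids that overlap in pairs, and scalar equations on any number of grids with donors blended at junctions. No discrete maximum principle is assumed. For the five-point scheme with biquadratic interpolation on conformal grids, we show that any overlap making the interpolation explicit is enough.

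**Key words.** Overlapping grids, Chimera method, stability analysis, complementing condition

**AMS subject classifications.** 65N06, 65N12, 65N50

## 1. Introduction

Overlapping grids are a standard way to solve partial differential equations on complicated domains with structured meshes; see, e.g., [6, 16, 17]. The domain is covered by curvilinear grids that are generated independently, and these can be coupled in two ways. Variational couplings join the local spaces by a partition of unity or by Nitsche terms [8, 9], and inherit stability from an energy. Interpolation couplings apply a difference scheme inside each grid and fill its outermost points by interpolation from another grid. The second approach is the usual one in practice, and it is our subject.

Such a method is consistent by construction, but it has no energy, so the difficulty is stability. In practice the overlap is kept to a fixed number of cells under refinement. Chesshire and Henshaw [6] analyzed this regime on a one-dimensional model and found that one order of interpolation accuracy is lost. Their rule, that a scheme of order $p$ for a second order equation needs interpolation of order $p+1$, is widely used. We know of no proof of it in two or three dimensions, even for $p=2$.

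The multidimensional analyses known to us rely on Schwarz iteration. Starius [16], Cai, Mathew and Sarkis [5], and Mathew and Russo [14] use discrete maximum principles; see [4] for a finite element formulation. In the maximum norm theory, the contraction across the overlap must compensate for the Lebesgue constant of the interpolation. For an overlap of width $O(h)$ the contraction factor is $1-O(h)$. The argument then calls for nonnegative weights, which cannot reproduce quadratics, and it gives only first order convergence.

We follow instead the approach of Lu and Ming [13] to force-based atomistic-to-continuum coupling, which builds on [7, 18]. They regard a nonvariational coupled scheme as one elliptic difference system and fold the unknowns at the interface into a vector. A complementing condition, which excludes modes localized at the interface, then gives an $H^2$ regularity estimate. Finally, consistency removes the lower order term.

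Their verification of the complementing condition uses a tangential Fourier transform. This is unavailable here, because the lattices are incommensurate and the interface is ragged. We freeze the problem at the scale of the overlap rather than that of the mesh. The folded system is then a differential system, whose complementing condition can be checked by hand. We transfer it to the grids by compactness, in the manner of Avellaneda and Lin [2]. A separation of scales plays a comparable role in the recent analysis [19] of interface-augmented difference methods.

### 1.1. Elliptic problem and component schemes

Let $\Omega\subset\mathbb R^d$, $d=2,3$, be a bounded smooth domain, and let
$$Lu=-\sum_{i,j}A_{ij}\partial_i\partial_ju+\sum_iA_i\partial_iu+A_0u,\qquad u:\Omega\to\mathbb R^N .$$
The coefficients are smooth on $\overline\Omega$ and satisfy $\sum\xi_i\xi_j\,\zeta\cdot A_{ij}\zeta\ge c|\xi|^2|\zeta|^2$. We assume that the homogeneous Dirichlet problem has only the zero solution. By [1, 15], for $1<s<\infty$ and $U\in W^{2,s}\cap W_0^{1,s}$,
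$$\|U\|_{W^{2,s}}\le C\|LU\|_{L^s},\qquad \|U\|_{W^{1,s}}\le C\|LU\|_{W^{-1,s}}.\tag{1.1}$$
Given a smooth $f$, let $u_*$ solve $Lu_*=f$ with $u_*=0$ on $\partial\Omega$.

For $k=1,\dots,k_0$, let $\Phi_k$ be a fixed smooth diffeomorphism of a box, possibly periodic in some directions, into $\overline\Omega$. At most one face is mapped into $\partial\Omega$. That face is a grid plane, and the rest of the box is mapped into $\Omega$. The grid $G_k$ is the image of the points of $h\mathbb Z^d$ in the box. Unless stated otherwise, grid functions vanish on $\partial\Omega$.

Let $T^\mu$ and $D^\alpha$ denote translations and forward differences in the box. We write
$$|v|_s=\Big(h^d\sum_x|v(x)|^s\Big)^{1/s},\qquad \|v\|_{m,s}=\sum_{|\alpha|\le m}|D^\alpha v|_s ,$$
with sums over all points, of all grids, at which the summand is defined.

The scheme on $G_k$ is a finite sum
$$L_k^h=\sum_\mu\sum_{|\alpha|\le2}a_{k,\mu,\alpha}\,T^\mu D^\alpha .$$
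Its coefficients are smooth in $(x,h)$, and its truncation error is $O(h^p)$ with $p\ge2$. In a fixed number of *closure layers* next to $\partial\Omega$, the coefficients need only be bounded and the truncation error need only be $O(h^{p-1})$.

**Assumption A.** There are weights $\varpi_x\in[c,C]$, equal to $1$ outside the closure layers, such that
$$h^d\sum_x\varpi_x\,w(x)\cdot L_k^hw(x)\ge c|Dw|_2^2-C|w|_2^2$$
for all $w$ on $G_k$ that vanish on $\partial\Omega$ and near the other faces.

This assumption concerns one grid at a time. Away from $\partial\Omega$ it follows from positivity of the symbol. For the centered second order scheme it holds up to $\partial\Omega$, by zero extension.

It can be met at any order if $L$ has a divergence form with pointwise positive definite coefficients, as is always the case for $N=1$. Replace each derivative by a diagonal-norm summation-by-parts operator $\mathsf D_i$ that is exact on polynomials of degree $p$ [10], and add $h^{2p}\varpi^{-1}\sum_i(D_i^{p+1})^{\mathrm T}D_i^{p+1}$. The resulting energy controls $Dw$, because on a long enough segment of a grid line the equations $\mathsf D_iw=D_i^{p+1}w=0$ force $w$ to be constant.

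### 1.2. Formulation of the overlapping grid method

Let $\delta=Mh$, where $M$ measures the overlap in cells. Grid $k$ is used in an open set $\Omega_k\subset\Omega$, which may depend on $h$. This set lies in the image of the box, at a fixed distance from the faces that are not on $\partial\Omega$.

The *discretization points* are $\mathcal D_k=G_k\cap\Omega_k$. The *fringe* $\mathcal F_k$ consists of the grid points in $\Omega\setminus\Omega_k$ that occur in the formulas at $\mathcal D_k$. The unknown is $u=(u_k)$, with $u_k$ defined on $\mathcal D_k\cup\mathcal F_k$.

Let $(I_ju_j)(x)$ be an interpolant that uses values on $G_j$ within distance $Ch$ of $x$. We assume that its weights are bounded, and that it is exact for polynomials of degree less than $q$ in the box coordinates, where $q\ge2$. Let $\chi_k\ge0$ be a partition of unity on $\Omega$. Define
$$(\mathcal Lu)_k(x)=\begin{cases}L_k^hu_k(x),&x\in\mathcal D_k,\\[2pt] h^{-2}\Big(u_k(x)-\sum_j\chi_j(x)(I_ju_j)(x)\Big),&x\in\mathcal F_k.\end{cases}\tag{1.2}$$
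The method is the square system
$$(\mathcal Lu)_k=f\ \text{ on }\mathcal D_k,\qquad(\mathcal Lu)_k=0\ \text{ on }\mathcal F_k.\tag{1.3}$$

### 1.3. Stability conditions at the interface

**Assumption B.** There are a constant $K$ and a finite union $\Gamma$ of compact Lipschitz hypersurfaces, both independent of $h$ and $M$, such that:

1. $|\nabla\chi_k|\le K/\delta$, and $\chi_k(x)>0$ implies $B(x,\delta)\cap\Omega\subset\Omega_k$;
2. if $x\notin\Omega_k$ and $0<r\le\delta$, then $B(x,r)$ contains a ball of radius $r/K$ disjoint from $\Omega_k$;
3. every point that belongs to two of the $\Omega_k$ is within $K\delta$ of $\Gamma$.

Conditions 1 and 3 say that the overlap has width comparable to $\delta$. Condition 2 allows staircase boundaries. The overlap may reach $\partial\Omega$.

**Assumption C.** Either $N=1$, or no point belongs to three of the $\Omega_k$.

Where only two grids meet, a single $\chi_j$ is nonzero at each fringe point, so (1.3) is exactly the classical method. At a junction of three or more grids, (1.2) passes from one donor to the next over a distance comparable to $\delta$.

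### 1.4. Main result

**Theorem 1.1 (Convergence).** *Let Assumptions A, B and C hold, and let $d<s<\infty$. There is $M_0$ with the following property. For every $M\ge M_0$ there are $h_0$ and $C$ such that, for $h\le h_0$, the system (1.3) has a unique solution, and*
$$\max|u-u_*|+\|u-u_*\|_{1,s}\le C\,(h^p+h^{q-1}).$$

*Remark.* The exponent $q-1$ cannot be improved, as the one-dimensional model of [6] shows. For $L=-\partial_x^2$, interpolation errors $r_1,r_2$ at fringe points $x_1>x_2$ produce an error that is linear on each grid. Its two slopes differ by $|r_1+r_2|/(x_1-x_2)$, which in general is of order $h^{q-1}$.

Section 2 verifies the complementing condition and proves the regularity estimate. Section 3 deduces stability and Theorem 1.1. The threshold $M_0$ obtained there is not explicit. Section 4 gives an explicit overlap condition for the basic second order method, and Section 5 lists what remains open.

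## 2. Regularity estimate of overlapping grid schemes

In this section $c$ and $C$ are independent of $h$, of $M$, and of the parameter $R$ introduced below. Constants $C_M$ may depend on $M$ and $R$.

### 2.1. Complementing condition

Let $\mathbb H$ be $\mathbb R^d$ or an open half-space, and let $L_0$ be the principal part of $L$ frozen at a point. A *frozen configuration* consists of open sets $\Omega_k\subset\mathbb H$ and a partition of unity $\chi_k$ on $\mathbb H$. We require Assumptions B.1, B.2 and C, with $\Omega=\mathbb H$ and $\delta=1$, and the following property:

(P) Every ball of radius $K'$ contains a unit ball in which no point belongs to two of the $\Omega_k$.

A finite union of Lipschitz hypersurfaces is porous. Hence B.3 implies (P) at the scale $\delta$, with $K'$ depending only on $K$ and $\Gamma$.

We fold the unknowns onto a common region by writing $u_k=\bar u+w_k$, where $\bar u=\sum\chi_ku_k$ and $w_k$ is extended by zero. Let $B_\rho=B(0,\rho)$. A *frozen solution* in $B_\rho$ is a family $\bar u,w_k\in H^1(B_\rho)$ such that
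$$\eta\bar u\in H_0^1(\mathbb H),\qquad \eta w_k\in H_0^1(\Omega_k),\qquad \sum_k\chi_kw_k=0,\qquad L_0(\bar u+w_k)=0\ \text{ in }\Omega_k\cap B_\rho$$
for every Lipschitz $\eta$ with compact support in $B_\rho$.

The complementing condition asks that the mismatches $w_k$ cannot be localized at the interface. We prove it in a quantitative form.

**Lemma 2.1.** *Every frozen solution in $B_\rho$, $\rho\ge6$, satisfies*
$$\sum_k\|w_k\|_{L^2(B_3)}\le Ce^{-c\rho}\sum_k\|w_k\|_{L^2(B_\rho)}.$$

*Proof.* Let $a(\cdot,\cdot)$ be the bilinear form of $L_0$. At a point that lies in at most one $\Omega_k$, all the $w_k$ vanish. We construct finitely many functions $W$ such that $\sum|W|$ is comparable to $\sum|w_k|$ and
$$a(W,\eta^2W)\le0\quad\text{for all }\eta\text{ as above}.\tag{2.1}$$

*Step 1. Grids that overlap in pairs.* Fix $j\ne k$, and put $\omega=\Omega_j\cap\Omega_k$ and $W=(w_j-w_k)1_\omega$. On $\omega$ we have $\chi_j+\chi_k=1$, so $w_j=\chi_kW$ and $w_k=-\chi_jW$ there.

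Let $\kappa_k=\min(1,\operatorname{dist}(\cdot,\mathbb H\setminus\Omega_k))$. By B.1, $\kappa_k=1$ wherever $\chi_k>0$. Hence $W=\kappa_kw_j-\kappa_jw_k$ everywhere, and so $\eta W\in H_0^1(\omega)$. Since $L_0W=0$ in $\omega\cap B_\rho$, (2.1) holds with equality.

*Step 2. Scalar equations.* Here we use the maximum principle for the differential equation, as in Perron's method and in [12]. The function $\bar u=\sum\chi_ku_k$ is locally Lipschitz in $\mathbb H\cap B_\rho$, because $u_k$ is smooth near the support of $\chi_k$.

A solution with Lipschitz Dirichlet data is continuous up to the boundary when the complement of the domain has uniformly positive density [11]. By B.2, each $u_k=\bar u+w_k$ is therefore continuous in $\mathbb H\cap B_\rho$.

Put $u^+=\max_ku_k$ and $u^-=\min_ku_k$. If $x\notin\Omega_k$, then $u_k(x)=\bar u(x)$ is a convex combination of values $u_j(x)$ with $x\in\Omega_j$. So the maximum at $x$ is always attained by some $u_j$ that solves $L_0u_j=0$ near $x$.

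After a linear change of variables that turns $L_0$ into $-\Delta$, this gives the sub-mean value inequality for $u^+$ on small balls about every point. Thus $u^+$ is a subsolution, and in the same way $u^-$ is a supersolution.

Hence $W=u^+-u^-=\max_kw_k-\min_kw_k$ is a nonnegative subsolution with $\eta W\in H_0^1(\mathbb H)$, which gives (2.1). Finally, $|w_k|\le W$ because $\sum\chi_kw_k=0$.

*Step 3. Decay.* By Plancherel's identity and (2.1),
$$c\|\nabla(\eta W)\|^2\le a(\eta W,\eta W)\le C\|W\nabla\eta\|\big(\|\nabla(\eta W)\|+\|W\nabla\eta\|\big),$$
with norms in $L^2(\mathbb R^d)$. The function $\eta W$ vanishes on the unit balls of (P). Poincaré's inequality therefore gives
$$\|\eta W\|\le C\|\nabla(\eta W)\|\le C\|W\nabla\eta\|.$$
Take $\eta=(e^{-\beta|x|}-e^{-\beta(\rho-1)})_+$, for which $|\nabla\eta|\le\beta\eta+\beta e^{-\beta(\rho-1)}$. For a small fixed $\beta$, the first term is absorbed. Since $\eta\ge c$ on $B_3$, the lemma follows. ∎

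### 2.2. A local estimate

Let $\tilde u_k$ be the multilinear interpolant of $u_k$ in the box coordinates, and put $\bar u=\sum_k\chi_k\tilde u_k$.

For small $\ell$ there is a linear smoothing operator $S_\ell:L^2(\Omega)\to C^2(\overline\Omega)$ whose values vanish on $\partial\Omega$ and which satisfies, with $\omega=B(x,\ell)\cap\Omega$,
$$\sum_{i\le2}\ell^i|\nabla^iS_\ell F(x)|\le C\ell^{-d/2}\|F\|_{L^2(\omega)},\tag{2.2}$$
$$\sum_{i\le2}\ell^i|\nabla^i(S_\ell V-V)(x)|\le C\ell^3\|V\|_{C^3(\omega)}\qquad\text{if }V=0\text{ on }\partial\Omega\cap\overline\omega.\tag{2.3}$$
To construct it, join local $L^2$ projections onto quadratic polynomials by a smooth partition of unity at the scale $\ell/10$. On patches that meet $\partial\Omega$, use coordinates that flatten the boundary, and polynomials that vanish on it.

Given $R\ge10$, we set
$$Su=S_\ell\bar u,\qquad\ell=R^{-6}\delta.$$
Below, $B$ is a ball of radius $\delta$ centered in $\overline\Omega$, and $RB$ is the concentric ball of radius $R\delta$. We write
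$$\langle v\rangle_E=\Big(M^{-d}\sum_k\ \sum_{x\in(\mathcal D_k\cup\mathcal F_k)\cap E}|v_k(x)|^2\Big)^{1/2}.$$

**Lemma 2.2.** *There is $C_0$ such that for every $R\ge10$ there is $M_0$ with the following property. If $M\ge M_0$ and $h\le M^{-2}$, then for all $B$ and $u$,*
$$\delta^2\sup_{B\cap\Omega}|LSu|+\langle u-Su\rangle_B\le C_0R^{-6}\langle u\rangle_{RB}+M\delta^2\langle\mathcal Lu\rangle_{RB}.\tag{2.4}$$

*Proof.* Fix $R$, and suppose that (2.4) fails along a sequence with $M\to\infty$. Then $\delta\to0$. Normalize so that $\langle u\rangle_{RB}=1$. The left side of (2.4) is bounded by (2.2), so $\delta^2\langle\mathcal Lu\rangle_{RB}\to0$. We show that the upper limit of the left side is at most $CR^{-6}$. This is a contradiction if $C_0>C$.

Rescale so that $\delta=1$. The mesh size becomes $h=1/M$. If the rescaled distance from $B$ to $\partial\Omega$ stays bounded, we first flatten the boundary by a chart whose differential at the center of $B$ is the identity. The domain then becomes a fixed half-space $\mathbb H$. Otherwise we take $\mathbb H=\mathbb R^d$.

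Along a subsequence, the following limits exist:

- The centers converge to a point, which we take as the origin.
- The relevant grid maps converge to affine maps.
- The rescaled operator $L$ converges to some $L_0$.
- The $\chi_k$ converge locally uniformly.
- The complements of the $\Omega_k$ converge locally in the Hausdorff sense.

The limit is a frozen configuration.

*Step 1. Compactness.* In this step only, the bounds may depend on $R$. Let $\eta$ be a smooth cutoff. Let $w,g$ be functions on $G_k$ such that $L_k^h(w+g)=F$ wherever $\eta w\ne0$. Summation by parts, in the weighted inner product of Assumption A, gives
$$|(L_k^hg,\eta^2w)|\lesssim\|g\|_{1,2}\|\eta w\|_{1,2},\qquad|([L_k^h,\eta]w,\eta w)|\lesssim|w|_2\|\eta w\|_{1,2}.$$
In the closure layers we do not sum by parts. We use instead that $\eta w=0$ on $\partial\Omega$, so that the $\ell^2$ norm of $h^{-1}\eta w$ over these layers is bounded by $C|D(\eta w)|_2$. Assumption A now yields
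$$\|\eta w\|_{1,2}\lesssim|w|_2+\|g\|_{1,2}+|F|_2,\tag{2.5}$$
where the norms on the right are taken near the support of $\eta$.

Apply (2.5) first with $w=u_j$ and $g=0$. It shows that $u_j$ is bounded in the discrete $H^1$ norm on the part of $B_{R-1}$ at distance at least $1/2$ from $\Omega\setminus\Omega_j$. By B.1, $\bar u$ is then bounded in $H^1(B_{R-2})$, and its restriction to each grid is bounded in the discrete $H^1$ norm.

Define $g_k=u_k$ on $\mathcal F_k$, and $g_k=\bar u$ at all other points of $G_k$. On $\mathcal F_k$,
$$g_k-\bar u=\sum_j\chi_j(I_ju_j-\tilde u_j)+h^2(\mathcal Lu)_k .$$
This is $O(h)$ in $\ell^2$, because both interpolants reproduce constants. Hence $g_k$ is bounded in the discrete $H^1$ norm.

Let $w_k=u_k-g_k$ on $\mathcal D_k$, and $w_k=0$ elsewhere. A second use of (2.5) bounds $w_k$ in the discrete $H^1$ norm on $B_{R-3}$. Along a subsequence, $\bar u$ and the interpolants of the $w_k$ converge weakly in $H^1(B_{R-3})$ and strongly in $L^2(B_{R-3})$. We denote the limits by $\bar u^\infty$ and $w_k^\infty$. Their $L^2$ norms are bounded independently of $R$.

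*Step 2. The limit is a frozen solution.* By consistency, $u_k^\infty=\bar u^\infty+w_k^\infty$ solves $L_0u_k^\infty=0$ in $\Omega_k\cap B_{R-3}$. Passing to the limit in the definition of $\bar u$ gives $\sum\chi_kw_k^\infty=0$. The trace of $\bar u^\infty$ on $\partial\mathbb H$ is zero.

It remains to check the boundary condition for $w_k^\infty$. Let $x\notin\Omega_k$, and let $r$ be small. By B.2, $w_k^\infty$ vanishes on a ball of radius $r/K$ inside $B(x,r)$. Therefore
$$\|w_k^\infty\|_{L^2(B(x,r))}\le Cr\|\nabla w_k^\infty\|_{L^2(B(x,r))}.$$
It follows that $w_k^\infty$, and hence its gradient, vanishes almost everywhere outside $\Omega_k$.

Summing over a covering, we see that locally the $L^2$ norm of $w_k^\infty$ on the $r$-neighborhood of the complement of $\Omega_k$ is $o(r)$. Cutting off this neighborhood gives $\eta w_k^\infty\in H_0^1(\Omega_k)$. Lemma 2.1, with $\rho=R-4$, now shows that
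$$\sum_k\|w_k^\infty\|_{L^2(B_3)}\le Ce^{-cR}.\tag{2.6}$$

*Step 3. Conclusion.* For $x\in B_2\cap\mathbb H$, choose $k$ with $\chi_k(x)>0$. Then $u_k^\infty$ solves the frozen equation in $B(x,1)\cap\mathbb H$ and vanishes on $\partial\mathbb H$. So its $C^3$ norm on $B(x,1/2)\cap\mathbb H$ is at most $C$.

Write
$$Su=S_\ell u_k^\infty+S_\ell(\bar u-u_k^\infty),\qquad \ell=R^{-6}.$$
By (2.2), (2.3) and (2.6), on $B(x,1/4)\cap\mathbb H$ we have
$$\|Su-u_k^\infty\|_{C^2}\le C\ell+C\ell^{-2-d/2}e^{-cR}+o(1)\le CR^{-6}+o(1).$$
Since $L_0u_k^\infty=0$, this bounds the first term of (2.4).

For the second term, note that $u_j=g_j+w_j$ converges in $L^2$ to $u_j^\infty$. Moreover,
$$u_j^\infty-Su=(w_j^\infty-w_k^\infty)+(u_k^\infty-Su).$$
By (2.6) and the preceding estimate, $\langle u-Su\rangle_B\le CR^{-6}+o(1)$. ∎

### 2.3. Regularity estimate for the composite scheme

For $U=Su$, put
$$n_s(u)=\|U\|_{W^{2,s}}+h^{-2}|u-U|_s .$$

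**Theorem 2.3 (Regularity).** *Let Assumptions A, B and C hold, and let $2\le s<\infty$. There are $R$ and $M_0$ such that, for $M\ge M_0$ and $h\le M^{-2}$,*
$$n_s(u)\le C_M\big(|\mathcal Lu|_s+\|U\|_{W^{1,s}}\big).$$

*Proof.* Fix $B$, and let $\widehat B=6RB\cap\Omega$. Since $d\le3$, the inequalities of Poincaré and Sobolev give a function $P$ with
$$\sup_{RB\cap\Omega}|U-P|\le C(R\delta)^{2-d/2}\|U\|_{H^2(\widehat B)},\qquad\|P\|_{C^3(2RB\cap\Omega)}\le C\delta^{-d/2}\|U\|_{H^1(\widehat B)}.$$
If $2RB\subset\Omega$, we take $P$ affine. Otherwise we take a constant vector times $\operatorname{dist}(\cdot,\partial\Omega)$, which is possible because $U=0$ on $\partial\Omega$.

The schemes are consistent, and the interpolants are exact on affine functions of the box coordinates. Together with (2.2) and (2.3), this gives
$$|\mathcal LP|+|LSP|+\delta^{-2}|P-SP|\le C_M\|P\|_{C^3}\qquad\text{on }RB.$$
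Lemma 2.2 is local, so we may apply it to $u-P$. We obtain
$$\begin{aligned}\sup_{B\cap\Omega}|LU|+\delta^{-2}\langle u-U\rangle_B\le{}&CR^{-6}\Big(\delta^{-2}\langle u-U\rangle_{RB}+R^2\delta^{-d/2}\|U\|_{H^2(\widehat B)}\Big)\\&+C_M\Big(\langle\mathcal Lu\rangle_{RB}+\delta^{-d/2}\|U\|_{H^1(\widehat B)}\Big).\end{aligned}$$

Let the centers of the balls $B$ run over a maximal $\delta/2$-separated subset of $\overline\Omega$, and set
$$Z=\delta^{-2}\Big(\sum_B\delta^d\langle u-U\rangle_B^s\Big)^{1/s}.$$
Take the same weighted $\ell^s$ norm of the last inequality. Replacing $B$ by $RB$ or $\widehat B$ in an $L^2$ quantity costs at most a factor $CR^{d/2}$. Using (1.1) and $R^{-6+2+d/2}\le R^{-2}$, we find
$$\|U\|_{W^{2,s}}+Z\le CR^{-2}\big(\|U\|_{W^{2,s}}+Z\big)+C_M\big(|\mathcal Lu|_s+\|U\|_{W^{1,s}}\big).$$
The constant $C$ is independent of $R$ and $M$. We fix $R$ so that $CR^{-2}\le1/2$, and then take $M_0$ from Lemma 2.2. Each ball contains at most $CM^d$ grid points, so $h^{-2}|u-U|_s\le C_MZ$. ∎

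## 3. Stability

From now on $R$ and $M\ge M_0$ are fixed, and constants may depend on them. Let $|\mathcal Lu|_s^\circ$ be the part of $|\mathcal Lu|_s$ that comes from discretization points outside the closure layers.

**Theorem 3.1 (Stability).** *Under the hypotheses of Theorem 2.3, for all sufficiently small $h$,*
$$\|u\|_{2,s}\le C|\mathcal Lu|_s,\qquad\|u\|_{1,s}\le C\big(|\mathcal Lu|_s^\circ+h^{1-1/s}|\mathcal Lu|_s\big).\tag{3.1}$$
*If $s>d$, the second bound also holds for $\max|u|$.*

We remove the lower order term in Theorem 2.3 by consistency. The interface enters only through its small volume.

**Proposition 3.2.** *With $U=Su$,*
$$\|LU\|_{W^{-1,s}}\le C\big(|\mathcal Lu|_s^\circ+h^{1-1/s}n_s(u)\big).$$

*Proof.* Write $n=n_s(u)$ and $s'=s/(s-1)$. The Bramble–Hilbert lemma on grid cells gives
$$\|u\|_{2,s}\le Cn,\qquad\|u\|_{1,s}\le C\big(\|U\|_{W^{1,s}}+hn\big).\tag{3.2}$$
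It also gives $\|U-\tilde u_k\|_{L^s}\le Ch^2n$ on the cells where $\tilde u_k$ is defined.

Let $\vartheta$ vanish within distance $C_1h$ of $\Gamma\cup\partial\Omega$, equal $1$ beyond distance $2C_1h$, and satisfy $|\nabla\vartheta|\le C/h$. For $C_1$ large, each component of its support lies in exactly one $\Omega_k$, well away from the fringe and the closure layers.

Let $\|\varphi\|_{W_0^{1,s'}}=1$, and put $\psi=\vartheta\varphi$. By the trace inequality, the $L^{s'}$ norm of $\varphi$ on the layer where $\vartheta\ne1$ is at most $Ch^{1/s'}$. Hence
$$|(LU,\varphi-\psi)|\le Ch^{1/s'}n,\qquad\|\psi\|_{L^{s'}}\le1,\qquad\|\psi\|_{W^{1,s'}}\le Ch^{-1/s}.$$

On each component of the support of $\psi$, let $L_k^h$ act on functions of the continuous variable, and split
$$LU=(L-L_k^h)U+L_k^h(U-\tilde u_k)+L_k^h\tilde u_k .$$

*First term.* The difference $T^\mu D^\alpha U$ is an average of translates of $\partial^\alpha U$ over distances $O(h)$. Moving these translations onto $\psi$, and using consistency, bounds the pairing with $\psi$ by $Chn\|\psi\|_{W^{1,s'}}$.

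*Second term.* We move one difference onto $\psi$ and bound the other by $C/h$. The pairing is at most
$$Ch^{-1}\|U-\tilde u_k\|_{L^s}\|\psi\|_{W^{1,s'}}\le Chn\|\psi\|_{W^{1,s'}}.$$

*Third term.* Multilinear interpolation commutes with grid translations, and the coefficients vary by $O(h)$ over a cell. So the $L^s$ norm of $L_k^h\tilde u_k$ on the support of $\psi$ is at most $C(|\mathcal Lu|_s^\circ+hn)$.

Adding these bounds proves the proposition. ∎

*Proof of Theorem 3.1.* By (1.1) and Proposition 3.2,
$$\|U\|_{W^{1,s}}\le C\big(|\mathcal Lu|_s^\circ+h^{1-1/s}n_s(u)\big).\tag{3.3}$$
Insert this in Theorem 2.3. For small $h$ the last term is absorbed, and we get $n_s(u)\le C|\mathcal Lu|_s$. Now (3.2) and (3.3) give (3.1). If $s>d$, then
$$\max|u|\le\|U\|_{L^\infty}+h^{-d/s}|u-U|_s\le C\big(\|U\|_{W^{1,s}}+h\,n_s(u)\big),$$
which gives the last assertion. ∎

*Proof of Theorem 1.1.* By (3.1), the square matrix $\mathcal L$ is injective, so (1.3) has a unique solution. Let $e=u-u_*$. The residual $\mathcal Le$ is $O(h^{p-1})$ in the closure layers, $O(h^{q-2})$ on the fringes, and $O(h^p)$ elsewhere. By B.3, the first two sets contain $O(h^{1-d})$ points. Thus
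$$|\mathcal Le|_s^\circ\le Ch^p,\qquad|\mathcal Le|_s\le Ch^{1/s}\big(h^{p-1}+h^{q-2}\big).$$
The second estimate in (3.1), and its maximum norm version, complete the proof. ∎

## 4. Example

We now treat the basic second order method without any largeness assumption on the overlap. Let $d=2$ and $L=-\Delta$. Suppose that each $\Phi_k$ is conformal, as for rotated Cartesian grids and log-polar grids. Let $L_k^h=-|\Phi_k'|^{-2}\Delta_h$, where $\Delta_h$ is the five-point Laplacian.

The sets $\mathcal D_k$ are arbitrary, and each fringe point chooses a single donor grid in an arbitrary way. Its value is the biquadratic interpolant on the $3\times3$ block centered at the nearest donor point, in the box coordinates. The interpolation is called *explicit* if this block consists of discretization points.

**Theorem 4.1.** *Suppose that the interpolation is explicit, and that all fringe points are within $Kh$ of a fixed finite union $\Gamma$ of Lipschitz arcs. Then for small $h$ the method has a unique solution, and $\max|u-u_*|\le Ch^2$.*

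*Proof.* We use the difference equations to eliminate the negative interpolation weights, in the spirit of Bramble and Hubbard [3].

*Step 1. Positivity.* The values on a donor block are determined by the values at its twelve outer neighbors and by $L^hu$ on the block. For a fringe point $x$ this gives
$$(Iu)(x)=\sum_b\pi_b\,u(b)+h^2\sum_y\gamma_y\,L^hu(y),$$
where $b$ runs over the outer neighbors and $y$ over the block. The $\gamma_y$ are bounded. The weight $\pi_b$ is the interpolant, at $x$, of the discrete harmonic measure of $b$.

Up to symmetry there are two such harmonic measures. We list them together with the solution of $-\Delta_1v=1$ that vanishes at the outer neighbors:
$$\frac1{224}\begin{pmatrix}7&22&67\\6&14&22\\3&6&7\end{pmatrix},\qquad\frac1{112}\begin{pmatrix}3&7&11\\5&14&37\\3&7&11\end{pmatrix},\qquad\frac1{16}\begin{pmatrix}11&14&11\\14&18&14\\11&14&11\end{pmatrix}.$$

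The quadratic with nonnegative values $r_-,r_0,r_+$ at $-1,0,1$ is at least $\frac34r_0-\frac18\max(r_-,r_+)$ on $[-\frac12,\frac12]$. We interpolate first along the rows, for $|t|\le\frac12$, omitting the common factors.

| Table | Middle row | Outer rows | Lower bound |
|---|---|---|---|
| First | $14+8t\ge10$ | $22+30t+15t^2$ and $6+2t-t^2$, both in $(0,41)$ | $\frac{30}4-\frac{41}8>0$ |
| Second | $14+16t+7t^2\ge6$ | $7+4t\in(0,9]$ | $\frac{18}4-\frac98>0$ |
| Third | $18-4t^2\ge17$ | $14-3t^2\in(0,14]$ | $\frac{51}4-\frac{14}8>0$ |

Hence all $\pi_b$ are positive, and $\sum_y\gamma_y\ge c$ for small $h$.

Define $\mathcal L'$ to equal $\mathcal L$ at discretization points. At fringe points, put
$$\mathcal L'u(x)=\mathcal Lu(x)+\sum_y\gamma_yL^hu(y)=h^{-2}\Big(u(x)-\sum_b\pi_bu(b)\Big).$$
This matrix comes from $\mathcal L$ by invertible row operations, and its off-diagonal entries are nonpositive. For smooth $\varphi$, with its own values used on $\partial\Omega$,
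$$\mathcal L'\varphi(x)=-\gamma(x)\Delta\varphi(x)+O\big(h\|\varphi\|_{C^3(B(x,Ch))}\big),\qquad\gamma(x)\ge c.\tag{4.1}$$

*Step 2. A barrier.* Let $\ell=\Lambda h$, with $\Lambda\ge K$ to be chosen, and let $\varrho=(\ell^2+|x-y|^2)^{1/2}$. Put
$$\varphi(x)=C_1-|x|^2-\int_\Gamma\log(\ell+\varrho)\,d\sigma(y),\qquad m(x)=\int_\Gamma\varrho^{-3}\,d\sigma(y).$$
The logarithmic integral is bounded uniformly in $\ell$. So we can fix $C_1$ such that $1\le\varphi\le C$ on $\overline\Omega$.

Since $\Delta\log(\ell+\varrho)=\ell\varrho^{-3}$, we have $-\Delta\varphi=4+\ell m$. The derivatives of $\varphi$ up to order three are bounded by $C(1+m)$. The function $m$ varies by a bounded factor over distances up to $\ell$.

Fix $\Lambda$ large. Then (4.1) gives $\mathcal L'\varphi\ge c(1+hm)$ for small $h$. At fringe points $m\ge c\ell^{-2}$, so $\mathcal L'\varphi\ge c/h$ there.

A matrix with nonpositive off-diagonal entries and a positive strict supersolution has a nonnegative inverse. Hence $\mathcal L'$ is invertible, and so is $\mathcal L$. For $e=u-u_*$, the residual $\mathcal L'e$ is $O(h^2)$ at discretization points and $O(h)$ at fringe points. Thus $|\mathcal L'e|\le Ch^2\mathcal L'\varphi$, and therefore $|e|\le Ch^2\varphi$. ∎

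## 5. Conclusion

We have shown that a fixed number of cells of overlap suffices for the stability of overlapping grid methods of any order for elliptic problems. The convergence rate is the one predicted by the one-dimensional analysis of [6].

Several questions are not settled here. The threshold in Theorem 1.1 comes from compactness, and we have an explicit one only in the setting of Theorem 4.1. At junctions of three or more grids, Theorem 1.1 requires blended donors, whereas Theorem 4.1 allows abrupt changes of donor. For systems with junctions, the only missing ingredient is Lemma 2.1, since Assumption C is used nowhere else. We have not considered time-dependent problems.
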